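\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools,bbm}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\duality}{\langle}{\rangle}
\renewcommand{\phi}{\varphi}
\renewcommand{\vec}{\boldsymbol}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\hh}{\mathbbm{h}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\ddt}{\frac{\de}{\de t}}

\begin{document}

\begin{center}
{\LARGE\textbf{A short proof of backward uniqueness for a\\[2mm]
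Cahn--Hilliard-reaction-diffusion model}}
\vskip0.5cm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We give a short proof that, in a diffuse interface model of tumour growth with chemotaxis, the final distributions of tumour and nutrient determine all the earlier ones. This theorem is due to Agosti, Beretta, Cavaterra, Fornoni and Rocca. Their proof, and a later one by Carleman estimates, rest on a theory of strong solutions. We instead measure the difference of two solutions in the dual of $H^1$, where the logarithmic convexity computation is valid for weak solutions. The only additional regularity needed comes from one estimate for the chemical potential, which we prove in full. The argument requires no smallness of the chemotaxis coefficient, and it enlarges the class of initial data from $H^2\times H^1$ to the energy space $H^1\times L^2$.
\end{abstract}

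\section{Introduction}

Diffuse interface models describe a tumour by a phase field which passes from the healthy to the cancerous value across a thin layer. The phase field typically obeys an equation of Cahn--Hilliard type, and its growth is fed by a diffusing nutrient. A thermodynamically consistent model of this kind was proposed in \cite{HZO} and analysed in \cite{FGR,GY}. We study the variant considered by Agosti, Beretta, Cavaterra, Fornoni and Rocca \cite{ABCFR}:
\begin{alignat}{2}
&\partial_t\phi-\Delta\mu=P(\phi)(\sigma+\chi(1-\phi)-\mu)-c(x,t)\hh(\phi)
\qquad&&\text{in }Q_T,\label{eq:phi}\\
&\mu=-\Delta\phi+F'(\phi)-\chi\sigma
&&\text{in }Q_T,\label{eq:mu}\\
&\partial_t\sigma-\Delta\sigma+\chi\Delta\phi=-P(\phi)(\sigma+\chi(1-\phi)-\mu)+(1-\sigma)
\qquad&&\text{in }Q_T,\label{eq:sigma}\\
&\partial_{\vec n}\phi=\partial_{\vec n}\mu=\partial_{\vec n}\sigma=0
&&\text{on }\Sigma_T,\label{bc}\\
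&\phi(0)=\phi_0,\quad\sigma(0)=\sigma_0
&&\text{in }\Omega.\label{ic}
\end{alignat}
The domain $\Omega\subset\R^N$, $N=2,3$, is bounded, and $Q_T=\Omega\times(0,T)$, $\Sigma_T=\partial\Omega\times(0,T)$.

A tumour is usually observed only after it has grown for some time. One therefore asks whether $(\phi(T),\sigma(T))$ determines $(\phi_0,\sigma_0)$; for related models, the recovery of initial data is studied in \cite{FLS,BCFLR}. The uniqueness theorem \cite[Theorem 4.4]{ABCFR} gives a positive answer for data in $H^2(\Omega)\times H^1(\Omega)$ with $\partial_{\vec n}\phi_0=0$, when $F\in\mathcal C^4$, $P,\hh\in\mathcal C^1$ and $\chi^2<2$. Its proof first shows that solutions are strong, with $\phi\in L^2(0,T;H^4(\Omega))$ and $\sigma\in L^2(0,T;H^2(\Omega))$. It then applies the logarithmic convexity method of Agmon and Nirenberg \cite{AN} in $L^2(\Omega)\times L^2(\Omega)$. More recently, Agosti, Beretta, Cavaterra, Fornoni and Yamamoto \cite{ABCFY} removed the condition $\chi^2<2$ by means of a Carleman estimate, again for strong solutions. They also obtained conditional stability estimates, which we do not pursue.

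Our aim is a simpler proof of the uniqueness theorem. We use logarithmic convexity as well, but in $H^1(\Omega)^*\times H^1(\Omega)^*$ and with the quotient
\begin{equation}\label{eq:quotient}
\frac{\norm{\phi}_{H^1}^2+\norm{\sigma-\chi\phi}_{L^2}^2}{\norm{\phi}_{(H^1)^*}^2+\norm{\sigma}_{(H^1)^*}^2},
\end{equation}
where $(\phi,\sigma)$ now stands for the difference of two solutions. This choice shortens the argument in three ways.
\begin{itemize}
\item Weak solutions are regular enough for \eqref{eq:quotient} to be differentiated in time. No higher regularity of the nutrient, no $H^4$ estimate and no Galerkin scheme are needed. We only use an $L^2$ bound for $\mu$ at positive times, and the resulting $H^2$ bound for the phase field (Lemma \ref{lem:bound}).
\item The numerator is a sum of squares for every $\chi$. Thus there is no fourth-order matrix operator whose positivity, domain and square root have to be examined.
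\item The difference $F'(\phi_1)-F'(\phi_2)$ is estimated in $H^1$ rather than in $H^2$. All the non-linear terms are then handled by H\"older's inequality and one product estimate.
\end{itemize}
The result, Theorem \ref{thm:main}, contains \cite[Theorem 4.4]{ABCFR}. It also covers data in $H^1(\Omega)\times L^2(\Omega)$, the space in which the reconstruction problem of \cite[Section 5]{ABCFR} is posed.

The individual tools are classical. The differential inequality for the quotient follows \cite{AN,BT,Gh}, see also \cite[Chapter III, Section 6]{Temam}, and is the same computation as in \cite{ABCFR}; we derive it below. Dual norms are customary in proofs of \emph{forward} uniqueness for Cahn--Hilliard systems, as in \cite{FGR}. Estimating $\mu$ through the time derivative of \eqref{eq:mu} is also a familiar device, cf.\ \cite{GLR}. No result of \cite{ABCFR} or \cite{ABCFY} is used in our proofs.

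Section \ref{sec:model} explains how the model suggests \eqref{eq:quotient}. Section \ref{sec:prelim} fixes the notation, the hypotheses and the notion of solution. The proof occupies Section \ref{sec:uniq}.

\section{Mathematical model}\label{sec:model}

In \eqref{eq:phi}--\eqref{ic}, the unknowns are the tumour fraction $\phi$, its chemical potential $\mu$ and the nutrient concentration $\sigma$. The terms containing $P$ convert nutrient into tumour mass, $c\,\hh(\phi)$ accounts for cell death, $1-\sigma$ for the supply of nutrient, and $\chi$ measures chemotaxis. The standard non-linearities are
\begin{equation}\label{eq:examples}
F(y)=\tfrac14y^2(1-y)^2,\qquad P(y)=\hh(y)=\min\{1,\max\{0,y\}\}.
\end{equation}
When the sources are switched off, both $\phi$ and $\sigma$ follow the $H^{-1}$ gradient flow of
\[
\int_\Omega\Big(\frac12\abs{\nabla\phi}^2+F(\phi)+\frac12\sigma^2+\chi\sigma(1-\phi)\Big)\,\de x .
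\]
This suggests the denominator of \eqref{eq:quotient}. If we discard the linear term $\chi\sigma$ and replace $F(\phi)$ by $\frac12(1+\chi^2)\phi^2$, the energy becomes one half of the numerator. The error made by this replacement will be treated as a source term.

\section{Preliminaries and weak solutions}\label{sec:prelim}

We work under the following hypotheses, in which $c_0>0$ is a constant.
\begin{enumerate}[font=\bfseries,label=A\arabic*.,ref=A\arabic*]
\item\label{ass:setting} $\Omega\subset\R^N$, $N=2,3$, is a bounded domain of class $\mathcal C^2$, $T>0$ and $\chi\ge0$.
\item\label{ass:F} $F\in\mathcal C^3(\R)$ and $-c_0\le F''(y)\le c_0(1+y^4)$ for all $y\in\R$.
\item\label{ass:P} $P,\hh:\R\to\R$ are locally Lipschitz, $\abs{P(y)}+\abs{\hh(y)}\le c_0(1+y^2)$ for all $y\in\R$, and $c\in L^\infty(Q_T)$.
\end{enumerate}
Set
\[
H=L^2(\Omega),\qquad V=H^1(\Omega),\qquad W=\{v\in H^2(\Omega)\mid\partial_{\vec n}v=0\text{ on }\partial\Omega\},
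\]
and write $\norm{\cdot}_p$ for the norm of $L^p(\Omega)$. We identify $H$ with a subspace of $V^*$ and denote the pairing of $V^*$ and $V$ by $\duality{\cdot,\cdot}$. The Laplacian is always the weak Neumann Laplacian, $\duality{-\Delta u,v}=(\nabla u,\nabla v)_H$ for $u,v\in V$. Then $\Ncal=I-\Delta:V\to V^*$ is the Riesz isomorphism, and the scalar product and norm of $V^*$ satisfy
\begin{equation}\label{eq:riesz}
(\Ncal v,f)_*=\duality{f,v},\qquad\norm{\Ncal v}_*=\norm{v}_V\qquad(v\in V,\ f\in V^*).
\end{equation}
We use the embeddings $V\hookrightarrow L^6(\Omega)$ and $W\hookrightarrow L^\infty(\Omega)\cap W^{1,3}(\Omega)$, the equivalence of $\norm{v}_W$ and $\norm{v}_H+\norm{\Delta v}_H$ on $W$, and three further standard facts.
\begin{itemize}
\item \emph{Gagliardo--Nirenberg inequality.} For $v\in H^3(\Omega)$,
\begin{equation}\label{eq:gn}
\norm{v}_\infty^4\le C\norm{v}_V^3\norm{v}_{H^3(\Omega)}.
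\end{equation}
\item \emph{Product estimate.} If $G:\R\to\R$ is locally Lipschitz and $\norm{u}_W\le M$, then
\begin{equation}\label{eq:product}
\norm{G(u)v}_V\le C_{G,M}\norm{v}_V,\qquad\norm{G(u)v}_*\le C_{G,M}\norm{v}_*\qquad(v\in V).
\end{equation}
The first bound holds because $\norm{\nabla(G(u)v)}_2\le\norm{G(u)}_\infty\norm{\nabla v}_2+C_{G,M}\norm{\nabla u}_3\norm{v}_6$. The second follows from it by duality.
\item \emph{Chain rules.} If $v\in H^1(0,T;V^*)\cap L^2(0,T;V)$, then $v\in\mathcal C^0([0,T];H)$ and the first identity below holds. If also $\Ncal v\in L^2(0,T;V)$, then $v\in\mathcal C^0([0,T];V)$ and the second one holds:
\begin{equation}\label{eq:chain}
\frac12\ddt\norm{v}_H^2=\duality{\partial_tv,v},\qquad
\frac12\ddt\norm{v}_V^2=\duality{\partial_tv,\Ncal v}.
\end{equation}
In each case the squared norm is absolutely continuous. This is the Lions--Magenes lemma \cite[Chapter II, Lemma 3.2]{Temam} for the Hilbert triplets $(V,H,V^*)$ and $(\Ncal^{-1}V,V,V^*)$, the pairing in the latter being $\duality{f,\Ncal v}$.
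\end{itemize}

As in \cite[Theorem 3.2]{ABCFR}, a \emph{weak solution} is a triple
\begin{equation}\label{eq:class}
\begin{gathered}
\phi\in H^1(0,T;V^*)\cap L^\infty(0,T;V)\cap L^2(0,T;H^3(\Omega)),\\
\mu\in L^2(0,T;V),\qquad\sigma\in H^1(0,T;V^*)\cap L^2(0,T;V),
\end{gathered}
\end{equation}
which satisfies \eqref{eq:phi}--\eqref{eq:sigma} in $V^*$ for a.e.\ $t\in(0,T)$. For a.e.\ $t$ the function $\phi(t)$ is bounded, so \eqref{eq:mu} gives $\Delta\phi(t)\in H$, that is, $\phi(t)\in W$. Hence $\Ncal\phi\in L^2(0,T;V)$ by \eqref{eq:class}. In particular $(\phi,\sigma)\in\mathcal C^0([0,T];V\times H)$, which gives a meaning to the initial and final values.

Below, constants $C$ may depend on the quantities in \ref{ass:setting}--\ref{ass:P}, on the norms \eqref{eq:class} of the solutions at hand, and on the time $\tau$ once it has been fixed. They never depend on $t$, $\delta$ or $\eps$.

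\begin{remark}\label{rmk:hyp}
The hypotheses of \cite[Theorem 4.4]{ABCFR} imply ours. There, $F=F_0+F_1\in\mathcal C^4(\R)$, where $F_1''$ is bounded and $0<F_0''(y)\le C(1+\abs{y}^{s-2})$ for some $s\in[2,6)$. This gives \ref{ass:F}. Moreover $P,\hh\in\mathcal C^1(\R)$, $P$ grows at most quadratically, and $\hh$ and $c$ are bounded. This gives \ref{ass:P}. Finally, both the weak and the strong solutions of \cite{ABCFR} are weak solutions in the above sense.
\end{remark}

\section{Uniqueness for the inverse problem}\label{sec:uniq}

No growth condition is imposed on $F'''$, $P'$ or $\hh'$. Before comparing two solutions, we therefore show that the phase field is bounded away from $t=0$.

\subsection{A bound at positive times}

\begin{lemma}\label{lem:bound}
Under hypotheses \emph{\ref{ass:setting}--\ref{ass:P}}, every weak solution satisfies
\[
\norm{\mu(t)}_H^2+\norm{\phi(t)}_W^2\le C/t\qquad\text{for a.e.\ }t\in(0,T).
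\]
\end{lemma}

\begin{proof}
Let $S$ be the right-hand side of \eqref{eq:phi}. By \ref{ass:P} and \eqref{eq:class}, $P(\phi)$ and $\hh(\phi)$ lie in $L^\infty(0,T;L^3(\Omega))$, while $\sigma+\chi(1-\phi)-\mu\in L^2(0,T;L^6(\Omega))$. Thus $S\in L^2(0,T;H)$. Also, $g:=c_0(1+\norm{\phi}_\infty^4)\in L^2(0,T)$ by \eqref{eq:gn}.

For $\delta\in(0,T)$ and $t\in[0,T-\delta]$, set $v_\delta(t)=\frac1\delta\int_t^{t+\delta}v(s)\,\de s$. Then $\phi_\delta,\mu_\delta,\sigma_\delta\in H^1(0,T-\delta;V)$, and $\partial_tv_\delta$ is the difference quotient of $v$. Averaging \eqref{eq:phi} and taking the difference quotient of \eqref{eq:mu}, we get
\[
\partial_t\phi_\delta-\Delta\mu_\delta=S_\delta,\qquad
\partial_t\mu_\delta=-\Delta\partial_t\phi_\delta+m\,\partial_t\phi_\delta-\chi\,\partial_t\sigma_\delta,
\]
where $m(t)=\int_0^1F''\big((1-s)\phi(t)+s\phi(t+\delta)\big)\,\de s$ satisfies $\norm{m(t)}_\infty\le g(t)+g(t+\delta)$. Test the first equation by $\partial_t\phi_\delta$ and the second by $\mu_\delta$. On adding, the gradient terms cancel:
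\[
\frac12\ddt\norm{\mu_\delta}_H^2+\norm{\partial_t\phi_\delta}_H^2
=(S_\delta+m\mu_\delta,\partial_t\phi_\delta)_H-\chi\duality{\partial_t\sigma_\delta,\mu_\delta}.
\]
By Young's inequality,
\[
\ddt\norm{\mu_\delta}_H^2\le\norm{m}_\infty^2\norm{\mu_\delta}_H^2+k,\qquad
k:=\norm{S_\delta}_H^2+2\chi\norm{\partial_t\sigma_\delta}_*\norm{\mu_\delta}_V .
\]
Hence $Y(t)=t\norm{\mu_\delta(t)}_H^2$ satisfies $Y(0)=0$ and $Y'\le\norm{m}_\infty^2Y+Tk+\norm{\mu_\delta}_H^2$. Averaging does not increase $L^2$ norms in time, and $\partial_t\sigma_\delta=(\partial_t\sigma)_\delta$. Therefore $\norm{m}_\infty^2$, $k$ and $\norm{\mu_\delta}_H^2$ are bounded in $L^1(0,T-\delta)$ uniformly in $\delta$, and Gronwall's lemma yields $Y\le C$. Letting $\delta\to0$ at the Lebesgue points of $\mu$, we find $t\norm{\mu(t)}_H^2\le C$.

Finally, testing \eqref{eq:mu} by $-\Delta\phi$ and using $F''\ge-c_0$, we obtain
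\[
\norm{\Delta\phi}_H^2\le\norm{\mu+\chi\sigma}_H\norm{\Delta\phi}_H+c_0\norm{\nabla\phi}_H^2 .
\]
Since $(\phi,\sigma)$ is bounded in $V\times H$, the estimate for $\norm{\phi}_W$ follows.
\end{proof}

\subsection{Backward uniqueness}

\begin{theorem}\label{thm:main}
Assume \emph{\ref{ass:setting}--\ref{ass:P}}, and let $(\phi_i,\mu_i,\sigma_i)$, $i=1,2$, be weak solutions such that $(\phi_1,\sigma_1)(T)=(\phi_2,\sigma_2)(T)$. Then $(\phi_1,\sigma_1)=(\phi_2,\sigma_2)$ on the whole of $[0,T]$. In particular, the two initial data coincide.
\end{theorem}

\begin{proof}
\emph{Step 1: the equation for the difference.}
Let $(\phi,\mu,\sigma)=(\phi_1-\phi_2,\mu_1-\mu_2,\sigma_1-\sigma_2)$ and
\[
\theta=\sigma-\chi\phi,\qquad\eta=\Ncal\phi-\chi\theta,\qquad E=\norm{\phi}_V^2+\norm{\theta}_H^2 .
\]
Note that $\theta,\eta\in L^2(0,T;V)$. With $r_i=\sigma_i+\chi(1-\phi_i)-\mu_i$, we also set
\begin{align*}
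b&=F'(\phi_1)-F'(\phi_2)-(1+\chi^2)\phi=\int_0^1\big(F''(\phi_2+s\phi)-1-\chi^2\big)\phi\,\de s,\\
R&=P(\phi_1)r_1-P(\phi_2)r_2=P(\phi_1)(\theta-\mu)+(P(\phi_1)-P(\phi_2))\,r_2 .
\end{align*}
Subtracting the two copies of \eqref{eq:mu} gives $\mu=\eta+b$. Doing the same with \eqref{eq:phi} and \eqref{eq:sigma}, we obtain in $\XX:=V^*\times V^*$ the equation
\begin{equation}\label{eq:diff}
\partial_t\vec\psi+\vec z=\vec f,
\end{equation}
where
\[
\vec\psi=\begin{pmatrix}\phi\\\sigma\end{pmatrix},\qquad
\vec z=\begin{pmatrix}\Ncal\eta\\\Ncal\theta\end{pmatrix},\qquad
\vec f=\begin{pmatrix}\mu-\Ncal b+R-c\,(\hh(\phi_1)-\hh(\phi_2))\\-\chi\phi-R\end{pmatrix}.
\]
By \eqref{eq:riesz} and \eqref{eq:chain}, $E$ is absolutely continuous on $[0,T]$ and, almost everywhere,
\begin{equation}\label{eq:identities}
\begin{aligned}
(\vec z,\vec\psi)_\XX&=\duality{\phi,\Ncal\phi}+\duality{\sigma-\chi\phi,\theta}=E,\\
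(\vec z,\partial_t\vec\psi)_\XX&=\duality{\partial_t\phi,\Ncal\phi}+\duality{\partial_t(\sigma-\chi\phi),\theta}=\tfrac12E'.
\end{aligned}
\end{equation}

\emph{Step 2: the right-hand side.}
Fix $\tau\in(0,T)$. By Lemma \ref{lem:bound}, $\phi_1,\phi_2\in L^\infty(\tau,T;W)$ and $r_2\in L^\infty(\tau,T;H)$. In particular,
\[
\abs{P(\phi_1)-P(\phi_2)}+\abs{\hh(\phi_1)-\hh(\phi_2)}\le C\abs{\phi}\qquad\text{a.e.\ in }\Omega\times(\tau,T).
\]
The product estimate \eqref{eq:product}, with $G=F''$ and $G=P$, and H\"older's inequality give in turn
\begin{align*}
\norm{\Ncal b}_*&=\norm{b}_V\le C\norm{\phi}_V\le CE^{1/2},\\
\norm{\mu}_*&\le\norm{\phi}_V+\chi\norm{\theta}_H+\norm{b}_V\le CE^{1/2},\\
\norm{R}_*&\le C\norm{\theta-\mu}_*+C\norm{\phi}_3\norm{r_2}_H\le CE^{1/2}.
\end{align*}
The remaining terms of $\vec f$ are bounded pointwise by $C\abs{\phi}$. So there is a constant $K>0$ such that
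\begin{equation}\label{eq:f}
\norm{\vec f}_\XX^2\le KE\qquad\text{a.e.\ in }(\tau,T).
\end{equation}

\emph{Step 3: the quotient.}
Suppose that $\vec\psi(\tau)\ne0$. For $\eps>0$, set
\[
D=\norm{\vec\psi}_\XX^2+\eps,\qquad\Lambda=E/D,\qquad\vec w=\vec z-\Lambda\vec\psi .
\]
The functions $D$ and $\Lambda$ are absolutely continuous, and $(\vec w,\vec\psi)_\XX=\eps\Lambda\ge0$ by \eqref{eq:identities}. From \eqref{eq:diff}--\eqref{eq:f} we deduce that, a.e.\ in $(\tau,T)$,
\[
\tfrac12D\Lambda'=\tfrac12(E'-\Lambda D')=(\vec w,\partial_t\vec\psi)_\XX
=(\vec w,\vec f-\vec w-\Lambda\vec\psi)_\XX
\le\tfrac14\norm{\vec f}_\XX^2\le\tfrac14KD\Lambda .
\]
Thus $\Lambda\le L:=e^{KT/2}E(\tau)/\norm{\vec\psi(\tau)}_\XX^2$ on $[\tau,T]$, and $L$ does not depend on $\eps$. Consequently,
\[
D'=2(\vec f,\vec\psi)_\XX-2E\ge-D-(K+2)E\ge-\big(1+(K+2)L\big)D .
\]
Integrating over $(\tau,T)$ and letting $\eps\to0$, we arrive at
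\[
\norm{\vec\psi(T)}_\XX^2\ge e^{-(1+(K+2)L)T}\norm{\vec\psi(\tau)}_\XX^2>0,
\]
which contradicts $\vec\psi(T)=0$. Hence $\vec\psi(\tau)=0$ for every $\tau\in(0,T)$, and $\vec\psi(0)=0$ by continuity.
\end{proof}

\begin{remark}
By Remark \ref{rmk:hyp}, Theorem \ref{thm:main} applied to data in $W\times V$ gives \cite[Theorem 4.4]{ABCFR} in full, without the condition $\chi^2<2$. It also applies to the functions \eqref{eq:examples} as they stand, although $P$ and $\hh$ are then not of class $\mathcal C^1$.
\end{remark}

\begin{remark}
The proof uses neither existence nor forward uniqueness of solutions. Suppose that, besides \ref{ass:setting}--\ref{ass:P}, the forward map $(\phi_0,\sigma_0)\mapsto(\phi(T),\sigma(T))$ is well defined on $V\times H$, as it is under the hypotheses of \cite[Theorems 3.2 and 3.3]{ABCFR}. Then Theorem \ref{thm:main} shows that it is injective on all of $V\times H$. An exact measurement of $(\phi(T),\sigma(T))$ therefore has at most one preimage in the admissible set of the Tikhonov problem studied in \cite[Section 5]{ABCFR}.
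\end{remark}

\end{document}
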